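# Leaking from the Riemann–Liouville fractional standard map: the escape law up to quasi-polynomial times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the law of escape from the deterministic Riemann–Liouville fractional standard map, for every order $\alpha\in(1,2)$ and large kick strength $K$. After a short transient, and outside a vanishing fraction of initial conditions, the angles behave as independent uniform variables up to the time $\mathcal T=\exp[(\ln K)^{13/12}]$, with errors below any power of $1/\mathcal T$. The diffusion coefficient is therefore $K^2/4$ to all orders in $1/K$, which is false for Chirikov's map. For holes of height $K\ll h\le\mathcal T$, the survival probability converges to an explicit universal function that is not a pure exponential. The typical escape time is asymptotic to $256\pi^4e^\gamma\,\Gamma(1/4)^{-8}(h/K)^2$.

## 1. Introduction

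The kicked rotor, $\ddot x+K\sin x\sum_n\delta(t-n)=0$, observed once per kick, gives Chirikov's standard map (CSM) [1]. With a Riemann–Liouville derivative of order $\alpha$ in place of $\ddot x$, it gives the fractional standard map (RL-fSM) [2,3]:

$$
\begin{aligned}
p_{n+1}&=p_n-K\sin x_n,\\
x_{n+1}&=\frac1{\Gamma(\alpha)}\sum_{i=0}^np_{i+1}\big[(n-i+1)^{\alpha-1}-(n-i)^{\alpha-1}\big]\pmod{2\pi}.
\end{aligned}\tag1
$$

Méndez-Bermúdez, Peralta-Martinez, Sigarreta and Leonel [4] opened this map at $p=\pm h$. In the strongly chaotic regime, their simulations gave a survival probability close to $\exp(-n/n_{\rm typ})$, with $n_{\rm typ}\propto(h/K)^2$ and no visible dependence on $\alpha$. The growth of $\langle p_n^2\rangle$ was later estimated by assuming random phases [5], and the same scaling was observed in the stochastic web map [6].

The random phase assumption is delicate, because orbits lose their expansion near $\cos x=0$. For CSM it holds at best to leading order: the diffusion coefficient has oscillating corrections of relative size $K^{-1/2}$ [7]. Blumenthal, De Simoi and Zhang [8] proved a central limit theorem for CSM over $o(K^{1/4})$ iterations. Positive entropy at large $K$ was obtained recently [9]. These theorems concern the area-preserving map, which has no memory.

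In this work we prove the random phase property of map (1), to all orders in $1/K$ and for quasi-polynomially long times, and deduce the escape law. The mechanism is that the memory acts as noise. That external noise frees orbits from the critical region is the idea of Blumenthal, Xue and Young [10]; here the map generates the noise itself. We also use standard pairs as in [8], hyperbolic times [11] and Weyl differencing [12].

## 2. Scattering setup and scattering measures

Fix $\alpha\in(1,2)$. As in [4], let $x_0=0$ and let $p_0$ be uniform in a fixed bounded interval, such as $(0,2\pi/100)$. Nothing else is random. Define

$$
n_{\rm E}=\min\{n:|p_n|>h\},\qquad P_{\rm S}(n)=\mathbb P(n_{\rm E}>n),\qquad n_{\rm typ}=\exp\langle\ln\min(n_{\rm E},n_{\max})\rangle .
$$

An observation time $n_{\max}$ is needed because some orbits may never escape. The frequency of escape $P_{\rm E}(\ln n)$ is the distribution of $\ln n_{\rm E}$. We use three time scales:

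$$
n_0=e^{(\ln K)^{1/2}},\qquad \mathcal T=e^{(\ln K)^{13/12}},\qquad \mu=\frac{16h^2}{\pi^2K^2}.
$$

## 3. Survival probability and frequency of escape

### 3.1 Random phases

**Theorem 1.** *For large $K$ there is a set $\Omega$ of initial actions, with $\mathbb P(\Omega)\ge1-K^{-1/12}$, that has the following property. Fix $r$ and $A$, and let $K\ge K_0(\alpha,r,A)$. For all times $1\le n_1<\dots<n_r$ with $n_0<n_r\le\mathcal T^A$, and all integers $|m_k|\le\mathcal T$ with $m_r\ne0$, the average conditioned on $\Omega$ satisfies*

$$
\big|\big\langle e^{i(m_1x_{n_1}+\dots+m_rx_{n_r})}\big\rangle_\Omega\big|\le\mathcal T^{-A}.\tag2
$$

*If instead $2\le n_r\le n_0$ and $|m_k|\le A$, the left side is at most $K^{-1/12}$.*

The proof is in the Appendix. Expanding the square gives at once

$$
\langle(p_{n+N}-p_n)^2\rangle_\Omega=\tfrac12K^2N+O(\mathcal T^{-1}),\qquad n_0<n<n+N\le\mathcal T^3 .\tag3
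$$

Thus the diffusion coefficient is $D=K^2/4$, with no correction at any order in $1/K$.

At $\alpha=2$, no ensemble satisfies (2) for all large $K$. There $e^{i(x_{n+1}-2x_n+x_{n-1})}=e^{-iK\sin x_n}$, so (2) would force the Bessel function $J_0(K)$ to decay faster than every power of $K$.

### 3.2 The escape law

**Theorem 2.** *Let $K\to\infty$ and $h/K\to\infty$, with $h\le\mathcal T$. Then*

$$
\sup_n|P_{\rm S}(n)-\Sigma(n/\mu)|\to0,\qquad \Sigma(u)=\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}e^{-(2k+1)^2u}.\tag4
$$

*In particular, $\ln(n_{\rm E}/\mu)$ converges in law, with limiting density $-u\Sigma'(u)$ at the point $\ln u$. If also $n_{\max}/\mu\to\infty$ and $n_{\max}\le\mathcal T^3$, then*

$$
n_{\rm typ}\sim\frac{16\pi^6e^\gamma}{\Gamma(1/4)^8}\,\mu\approx0.918\,\mu\approx1.49\,(h/K)^2,\tag5
$$

*where $\gamma$ is Euler's constant.*

*Proof.* Fix $r$, and let $J_1,\dots,J_r\subset[2,\mathcal T^3]$ be intervals of at most $N$ times. We claim that

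$$
\Big\langle\prod_{k=1}^r\sum_{j\in J_k}\sin x_j\Big\rangle_\Omega=(\text{its value for independent uniform angles})+O(K^{-1/13}N^{r/2}).\tag6
$$

Expand the sines into exponentials. The terms in which all frequencies cancel give the independent value. The terms with a nonzero frequency after $n_0$ are negligible by (2). In each remaining term, every time after $n_0$ occurs at least twice. There are $O(n_0^rN^{r/2})$ such terms, each of size at most $K^{-1/12}$. This proves (6).

By the method of moments and the fourth-moment criterion for tightness [13], $p_{\lfloor u\mu\rfloor}/h$ converges to a Brownian motion of variance $8u/\pi^2$. Its exit time from $(-1,1)$ is an almost surely continuous functional, with the classical survival function $\Sigma$. Since $\Sigma$ is continuous and $\mathbb P(\Omega)\to1$, (4) follows.

For (5) we need uniform integrability of $\ln[\min(n_{\rm E},n_{\max})/\mu]$. This variable is $O(\ln\mathcal T)$, so events of probability $O(K^{-1/13})$, including $\Omega^c$, can be ignored.

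For the lower tail, (6) and the fourth-moment maximal inequality [13] give $\mathbb P_\Omega(n_{\rm E}\le u\mu)\le Cu^2$.

For the upper tail, let $Y_1,\dots,Y_k$ be the sums of $\sin x_j$ over consecutive blocks of length $N=\lceil16h^2/K^2\rceil$. Survival through these blocks forces $\sum Y_i^2\le kN/4$. By (6), this sum has mean $\sim kN/2$ and variance $O(kN^2+K^{-1/13}k^2N^2)$. Such survival therefore has probability $O(1/k+K^{-1/13})$, which suffices.

Finally, the limit law has moments $\langle u^s\rangle=(4/\pi)\Gamma(s+1)\beta_{\rm D}(2s+1)$, where $\beta_{\rm D}$ is Dirichlet's beta function. Differentiate at $s=0$ and use the classical value $\beta_{\rm D}'(1)=\frac\pi4[\gamma+2\ln2+3\ln\pi-4\ln\Gamma(1/4)]$. ∎

## 4. Discussion and conclusions

For large $K$, Theorem 2 proves the scale invariance, both exponents and the independence of $\alpha$ observed in [4]. It also supplies the prefactor and corrects the universal curve. The function $\Sigma$ is flat at the origin and has tail $(4/\pi)e^{-u}$. A pure exponential would give $n_{\rm typ}=e^{-\gamma}\mu\approx0.56\,\mu$, whereas (5) accounts for the relation $n_{\rm typ}\approx\mu$ reported in [4].

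Equation (3) shows that the independence of $\alpha$ holds to all orders within $(1,2)$. It does not extend to CSM beyond leading order.

The results are asymptotic in $K$, and neither $K_0$ nor the exponent $13/12$ is optimized. They do not cover $K\approx7$, the non-ergodic examples of [4], or the limit $h\to\infty$ at fixed $K$.

## Appendix. Proof of Theorem 1

The plan is to add artificial noise after each near-critical kick and before each observed angle. An exponential sum over earlier winding numbers shows that uniform noise and extremely small noise give the same averages (A.3). Shadowing then removes the small noise (A.4). We use this once to show that orbits recover their expansion (A.5), and once more to prove (2) (A.6).

### A.1 Notation and the memory kernel

Put $\beta=\alpha-1$, $\kappa=K/\Gamma(\alpha)$, $q=p_0/\Gamma(\alpha)$ and $a_k=\max(k,0)^\beta$. Summing (1) gives, for real lifts of the angles,

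$$
x_n=qa_n+\omega_n-\kappa\sum_{j=1}^{n-1}a_{n-j}\sin x_j\tag{A1}
$$

with $\omega=0$. We allow an arbitrary real forcing $\omega$, and all estimates are uniform in it. "Measure" means Lebesgue measure in $q$. Finite vectors and matrices carry the maximum norm and its operator norm. Set

$$
L=\lfloor(\ln\kappa)^{1/11}\rfloor,\quad\lambda=\kappa^{3/4},\quad\epsilon=\kappa^{-1/L^4},\quad B=40L^3,\quad W_i=7^{i-1}\lceil e^{L^4}\rceil,\quad Z=W_{2L^5+2}.
$$

Call a quantity *tame* if it is at most $\kappa^{o(1)}$, and write $X\lessapprox Y$ if $X/Y$ is tame. Both $e^{O(L^{10})}$ and $\epsilon^{-O(L^3)}$ are tame. For large $K$ we have $Z=e^{O(L^5)}\le\epsilon^{-1/3}$ and $7Z\le n_0$. For each fixed $c>0$, $\kappa^{cL}$ exceeds every fixed power of $\mathcal T$.

Define $b_k$ by $\sum_{k\ge0}b_kz^k=1/\sum_{k\ge0}a_{k+1}z^k$. The next lemma, in the spirit of Kaluza [14], is where $\alpha<2$ enters.

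**Lemma 1.** *We have $b_0=1$ and $\sum|b_k|\le4$. For $k\ge3$, $b_k=\int_0^1y^{k-3}d\nu(y)$, where $\nu$ is a positive measure with density at least $c(1-y)^3$ near $y=1$.*

*Proof.* We have $a_{k+1}-a_k=\int y^kd\sigma$, where $\sigma$ is the probability measure on $(0,1)$ with density
$$\sigma'(y)=\frac{\beta(1-y)}{\Gamma(1-\beta)\,y\,|\ln y|^{\beta+1}}.$$
Let $\mathcal G(w)=\int d\sigma/(w-y)$. The Nevanlinna representation [15] gives $1/\mathcal G(w)=w-f_1-\int d\sigma_2/(w-y)$, where $f_1=\int y\,d\sigma$ and $\sigma_2$ is a finite positive measure on $[0,1]$. By Stieltjes inversion, the density of $\sigma_2$ is $\sigma'(y)/|\mathcal G(y+i0)|^2$.

Near $y=1$ we have $\sigma'\ge c$ and $|\mathcal G(y+i0)|\le C/(1-y)$. For the second bound, split the integral at distance $(1-y)/2$ from $y$. So this density is at least $c(1-y)^2$.

Taking $w=1/z$ gives $\sum b_kz^k=(1-z)(1-\sum_{k\ge1}f_kz^k)$, with $f_k=\int y^{k-2}d\sigma_2$ for $k\ge2$. Moreover $\sum f_k=1$, because $a_k\to\infty$. Take $d\nu=(1-y)\,d\sigma_2$. ∎

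**Lemma 2.** *Let $W_1\le W\le Z$ and $t(u)=\sum_jl'_jb_{w_j+u}$, with real $l'\neq0$ and at most $F=2L^5$ distinct integers $w_j\in[0,W)$.*

*(a) At least $W/F$ integers $u\in[W,3W)$ satisfy $|t(u)|\gtrapprox|l'|$.*

*(b) If $1\lessapprox|l'|\lessapprox\kappa^{1/20}$, then $\operatorname{dist}(t(u),\mathbb Z)\ge\kappa^{-1/7}$ for some integer $u\in[W,4W)$.*

*Proof.* Let $g(y)=\sum l'_jy^{w_j}$, and let $\Delta$ be the forward difference. For $W\le u_0<2W$ and $0\le k\le W$,

$$
\Big|\sum_jl'_j\,\Delta^kt(u_0+w_j)\Big|=\int g(y)^2y^{u_0-3}(1-y)^kd\nu\gtrapprox W^{-k}|l'|^2.
$$

To see the inequality, take $y\in[1-2/W,1-1/W]$. The values $g(ye^{-m/(WF)})$, $0\le m<F$, form a Vandermonde system with $1/(eWF)$-separated nodes. So one of them has modulus at least $c(6WF)^{-F}|l'|$. Now integrate over $y$.

Hence for each $u_0$, some $j$ has $|\Delta^kt(u_0+w_j)|\gtrapprox W^{-k}|l'|$. Taking $k=0$ gives (a).

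For (b), take $k=\lceil\ln\kappa/(8\ln W)\rceil$. The lower bound is then $\kappa^{-1/8-o(1)}$. Lemma 1 also gives $|\Delta^kt|\lessapprox(2k/W)^k|l'|\lessapprox\kappa^{1/20-1/16}$. So this difference is at distance at least $\kappa^{-1/8-o(1)}$ from $\mathbb Z$. Since $2^k$ is tame, (b) follows. ∎

### A.2 Records and pieces

Let $\xi_n=\partial x_n/\partial q$. Let $V_n(k)$, $k\ge0$, be the $q$-derivative of the right side of (A1) at time $n+k$, keeping only the kicks before time $n$. Then $V_n(0)=\xi_n$, $V_1=\mathbf a=(a_1,a_2,\dots)$, and

$$
V_{n+1}=SV_n-\kappa\,\xi_n\cos x_n\,\mathbf a,\tag{A2}
$$

where $S$ is the left shift. In the norm $\|V\|=\sup_k|V(k)|/(k+1)$ we have $\|\mathbf a\|=1$ and $\|S\|\le2$.

Call $n$ a *record* if $\|V_j\|\le\lambda^{j-n}\|V_n\|$ for all $j\le n$. A record is *plain* if $|\cos x_n|\ge\kappa^{-1/10}$. It is an *$\eta$-passage* if $|\cos x_n|<\eta$.

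**Lemma 3.** *(a) At a record, $|\xi_n|\ge(1-4/\lambda)\|V_n\|$. If $n$ is plain, then $n+1$ is a record and $|\xi_{n+1}|\ge(1-\kappa^{-1/2})\kappa|\cos x_n|\,\|V_n\|$.*

*(b) If $n$ is a record for $q_0$, then for complex $q$ with $|q-q_0|\le100/\|V_n(q_0)\|$ and all $j\le n$,*
$$\|V_j(q)-V_j(q_0)\|\le\kappa^{-1/3}\lambda^{2(j-n)}\|V_n(q_0)\|.$$

*(c) For $\eta\ge\kappa^{-1/10}$, the initial points with $\eta$-passages at $J$ prescribed times have measure at most $C(C\eta)^J$.*

*Proof.* (a) At a record, $V_n$ is within $2\|V_n\|/\lambda$ of a multiple of $\mathbf a$. This gives the first claim, and (A2) gives the second.

(b) Induct on $j$. The bound at $j<n$ gives $|x_j(q)-x_j(q_0)|\le200\lambda^{j-n}$. By (A2), the next difference is at most $[(2+2\kappa)\kappa^{-1/3}+400\kappa]\lambda^{2(j-n)}\|V_n(q_0)\|$. The bracket is smaller than $\kappa^{-1/3}\lambda^2$.

(c) Let the times be $j_1<\dots<j_J$. Let $E_k$ be the union of the real intervals in (b), taken at time $j_k$, over all $q_0$ having the first $k$ passages. By (b), $E_{k+1}\subset E_k\cap\{|\cos x_{j_k}|<2\eta\}$. Also by (b), this condition selects a fraction $O(\eta)$ of each interval forming $E_k$. Passing to a subcover of multiplicity two gives $|E_{k+1}|\le C\eta|E_k|$. The last passage costs one more such factor. ∎

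A *piece at time $n$* is a component of $\{q:\sin x_n\ne-1\}$ containing an initial point for which $n$ is a record. By Lemma 3(b), a piece has length at most $7\lambda^{1-n}$ and $x_n$ maps it onto a full turn. The inverse map is holomorphic on a neighbourhood of fixed size, where

$$
dq/dx_n=\text{const}\cdot(1+O(\kappa^{-1/3})),\qquad\|V_n\|\le2|\xi_n|,\qquad|dx_j/dx_n|\le3\lambda^{j-n}\quad(j<n).\tag{A3}
$$

A record $n$ *fails* if $|\xi_{n+k}|\le\kappa^{k-L/4}\|V_n\|$ for some $1\le k\le L$. If it does not fail, then $\|V_{n+L}\|>\lambda^L\|V_n\|$, so another record occurs within $L$ steps.

Call $q$ *good at time $n>Z$* if the following hold:

- no record before $n$ fails;
- $[n-Z,n)$ contains at most $L$ passages with $\eta=\kappa^{-1/10}$, and at most $L^5$ with $\eta=2\epsilon$.

By Lemma 3(c), the second condition holds outside measure $\kappa^{-L/11}$.

For a good point, $[n-Z,n)$ contains at most $2L^2$ non-plain times, in at most $L+1$ runs. At most $L^5+2L^2$ of its times have $|\cos x_j|<2\epsilon$. Any time up to $n$ that is preceded by $L$ times with $|\cos x_j|\ge\epsilon$ is a record. Moreover,

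$$
\|V_j\|\prod_{j\le i<n}(\kappa|\cos x_i|+Z^2)\le\kappa^{3L^2}|\xi_n|,\qquad n-Z\le j\le n-L.\tag{A4}
$$

Indeed, let $n'$ be the last record before $n$, so that $|\xi_n|\ge\kappa^{-L/4}\|V_{n'}\|$. The norm increases from each record to the next. At each plain time before $n'$, it gains the corresponding factor in (A4), up to $1+O(\kappa^{-1/2})$. At most $2L^2+1$ factors remain, each below $2\kappa$.

### A.3 The memory acts as noise

A *frame* consists of a time $n>Z$, an index $i\le2L^5+1$, and a set $\mathcal F\subset[n+L-W_i,n+L)$ of at most $2L^5$ *free* times. For given $n$, the number of frames is tame. The *blocks* $\mathcal B_i=[n+L-7W_i,\,n+L-W_i)$ are disjoint and lie in $[n-Z,n)$.

Fix a frame and write $W=W_i$. In A.3 and A.4 we shift time so that $n+L=6W$. Put $\mathcal R=[0,6W)\setminus\mathcal F$, which contains $[0,5W)$.

Choose $\chi:\mathbb R\to[0,1]$ equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$, with $|\chi^{(k)}|\le(CW_1)^k$ for $k\le W_1$. Repeated convolution with box functions produces such a function. Set

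$$
G=\prod_{j\in[-W,6W)\setminus\mathcal F}\chi(\epsilon^{-1}\cos x_j).
$$

Let $U$ be a function of the angles at the times $\mathcal F\cup\{6W\}$, with values in $[0,1]$ and Lipschitz constant at most $\kappa^B$. Let $I$ be a piece at time $0$. For $\vartheta\in(\mathbb R/2\pi\mathbb Z)^{\mathcal F}$, add $\vartheta_j$ to $\omega_{j+1}$ and define

$$
\mathcal I(\vartheta)=\int_IGU\,dq .
$$

**Proposition 4.** *The Fourier coefficients of $\mathcal I$ satisfy $|\hat{\mathcal I}(l)|\le\kappa^{-L^9}|I|$ for $0<|l|\le\kappa^{7B}$.*

*Proof.* **Step 1: winding numbers.** Write $\theta_j$ for $x_j$ reduced to $[-\pi/2,3\pi/2)$, and $s_j=\sin\theta_j$. Without the added forcing, $x_{j+1}$ would equal

$$
y_j=\gamma_j(\theta_0)-\kappa(\mathsf As)_j,\qquad\mathsf A=(a_{j+1-k})_{0\le j,k<6W}.
$$

Here $\gamma$ is the contribution of the past. It is holomorphic with tame derivatives, by (A3). The inverse of $\mathsf A$ is the lower triangular matrix $\mathsf b=(b_{j-k})$. By Lemma 1, $|\mathsf b_{\mathcal{FF}}^{-1}|\le4^{|\mathcal F|}$. Hence
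$$\mathsf A_{\mathcal{RR}}^{-1}=\mathsf b_{\mathcal{RR}}-\mathsf b_{\mathcal{RF}}\mathsf b_{\mathcal{FF}}^{-1}\mathsf b_{\mathcal{FR}}$$
is tame. The orbit equations are

$$
y_j-\theta_{j+1}=2\pi d_j,\quad d_j\in\mathbb Z\quad(j\in\mathcal R),\qquad\vartheta_j\equiv\theta_{j+1}-y_j\quad(j\in\mathcal F).\tag{A5}
$$

Fix the angles at the times $\mathcal F\cup\{6W\}$; this fixes $U$. For each $j\in\mathcal R$, fix a branch $\theta_j=\arcsin s_j$ or $\theta_j=\pi-\arcsin s_j$.

On the convex box where all $|\cos\theta_j|\ge\epsilon/4$, the left side of the first system in (A5) is $-\kappa\mathsf A_{\mathcal{RR}}s$ plus a map with tame derivative. So each $d$ has at most one solution $s(d)$ there. Let $\mathcal D$ be the set of $d$ whose solution exists and has all $|\cos\theta_j|\ge\epsilon/2$.

For complex $\delta$, put $\tilde\delta=-2\pi\mathsf A_{\mathcal{RR}}^{-1}\delta/\kappa$. By the contraction principle, for $d\in\mathcal D$ the solution extends holomorphically to $|\tilde\delta|\le\epsilon^3$, with

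$$
s(d+\delta)=s(d)+\tilde\delta+O(\kappa^{-1+o(1)}).\tag{A6}
$$

The change of variables $(\theta_j)\mapsto(\theta_0,(\theta_{j+1}-y_j)_j)$ is triangular with unit Jacobian. So the integral over $(q,\vartheta)$ becomes an integral over the fixed angles and a sum over branches and $d$. The weight is

$$
\mathcal J(d)=(2\pi)^{-|\mathcal F|}\,|dq/dx_0|\Big/\Big|\det\big(\partial(y_j-\theta_{j+1})/\partial\theta_k\big)_{j,k\in\mathcal R}\Big|.
$$

The determinant is $\pm(1+O(\kappa^{-1+o(1)}))\prod_{j\in\mathcal R}\kappa\cos\theta_j$. In (A6), each cosine changes by a factor $1+O(\epsilon)$, and $Z\epsilon\to0$. Thus $\mathcal J$ extends holomorphically, with $|\mathcal J(d+\delta)|\le2\mathcal J(d)$.

**Step 2: the phase.** Put $\Phi=-l\cdot\vartheta$ and $l'=(\mathsf b_{\mathcal{FF}}^{\sf T})^{-1}l$, so that $|l|/4\le|l'|\lessapprox|l|$. The $\mathcal F$-rows of the identity $\mathsf b(y-\gamma)=-\kappa s$ give

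$$
\Phi=2\pi\,t\cdot d+f+\text{const},\qquad t_k=-\sum_{j\in\mathcal F}l'_jb_{j-k},
$$
$$
f=\sum_{k\in\mathcal R}t_k\theta_{k+1}-\sum_{j\in\mathcal F}l_j\theta_{j+1}+l\cdot\gamma_{\mathcal F}(\theta_0)-t\cdot\gamma_{\mathcal R}(\theta_0).
$$

On the domain of (A6), $f$ is holomorphic and varies by $\lessapprox|l|$. Lemma 2 applies to the coefficients $t_k$, with $u=5W-k$ and $w_j=j-5W$.

The sum over $d$ is invariant under integer shifts. If $|\tilde\delta|\le\epsilon^3$ and $G(d+\delta)>0$, then $d\in\mathcal D$. The total $\mathcal J$-mass of the sets $\mathcal D$, over all branches and fixed angles, is at most $|I|$. It therefore suffices to find a random integer shift $\delta$, with a law independent of $d$, such that

$$
\big|\mathbb E_\delta\,(G\mathcal Je^{i\Phi})(d+\delta)\big|\le\kappa^{-L^9}\mathcal J(d)\qquad(d\in\mathcal D).\tag{A7}
$$

**Step 3: summation by parts.** Call $g$ *$\Lambda$-smooth* if $|g^{(k)}|\le\Lambda^{-k}$ for $0\le k\le W_1$.

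Consider a line in the domain of (A6), parametrized by $|z|\le R$. Take a product of tamely many factors, each either a cutoff from $G$ or a holomorphic function bounded by $1$. By the Cauchy, Leibniz and Faà di Bruno formulas, this product is $R\kappa^{-o(1)}$-smooth for real $|z|\le R/2$. The cutoffs at negative times are included by (A3).

Let $z$ be a sum of $W_1$ independent uniform integers in $[1,\Lambda]$. Its law $\mathsf p$ satisfies $\|\Delta^k\mathsf p\|_1\le(2/\Lambda)^k$ for $k\le W_1$. Summing by parts $W_1$ times gives

$$
|\mathbb E\,g(z)e^{i\varphi z}|\le3^{-W_1}\quad\text{if $g$ is $\Lambda$-smooth on }|z|\le2W_1\Lambda\ \text{ and }\ \Lambda|e^{i\varphi}-1|\ge9.\tag{A8}
$$

**Step 4: low frequencies, $|l|\le\kappa^{1/20}$.** Lemma 2(b) gives $k$ with $\operatorname{dist}(t_k,\mathbb Z)\ge\kappa^{-1/7}$. Take $\delta=ze_k$ and $\Lambda=\lceil\kappa^{1/3}\rceil$. On the disc $|z|\le\kappa^{1/2}$, $f$ varies by less than $1$. So (A8), with $\varphi=2\pi t_k$, gives (A7).

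**Step 5: high frequencies, $|l|>\kappa^{1/20}$.** Let $\rho\ge3$ be the least odd integer for which $\tau=|l|^{-1/(\rho-1/2)}\ge\kappa^{-1/2}$. Then

$$
\rho=O(L^3),\qquad\tau\le\kappa^{-1/50},\qquad|l|\,\tau^\rho=\tau^{1/2}.
$$

Lemma 2(a) gives a set $J\subset[1,5W)$ of at least $W_1/(2L^5)$ times with $|t_{j-1}|\gtrapprox|l|$. By rounding, choose integer vectors $v_j$ with $\tilde v_j=\tau e_j+O(\kappa^{-1+o(1)})$. For $\delta=\sum_{j\in J}\zeta_jv_j$ with complex $|\zeta|\le\epsilon^3/(2\tau)$, (A6) gives

$$
f=\text{const}+\sum_{j\in J}t_{j-1}\,\theta_j\big(s_j(d)+\tau\zeta_j\big)+O(|l|\kappa^{-1/2+o(1)}),\tag{A9}
$$

with a holomorphic error. By Cauchy's estimates, each derivative in $\zeta$, up to order $\rho$, gains a factor $\tau$, with a tame total loss.

Take $\zeta=u^1+\dots+u^{\rho-1}+z$. The $u^k$ are independent and uniform in $\{0,1\}^J$. The coordinates of $z$ are independent and distributed as in Step 3, with $\Lambda=\lceil\tau^{-0.6}\rceil$.

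Divide the average in (A7) by $2\mathcal J(d)$, and apply Cauchy–Schwarz once in each $u^k$. The $2^{\rho-1}$-th power of its modulus is then bounded by an average over $z$, the $u^k$ and independent copies $\bar u^k$. The new amplitude is a product of $2^{\rho-1}$ shifted copies of $G\mathcal J/(2\mathcal J(d))$. The new phase $\psi$ is the $(\rho-1)$-fold difference of $f$ with steps $u^k-\bar u^k$. The linear term of $\Phi$ disappears because $\rho-1\ge2$.

Except with probability $\exp(-2^{1-\rho}|J|)$, some $j$ has $u^k_j\ne\bar u^k_j$ for all $k$. Fix the other coordinates of $z$, and regard $\psi$ as a function of $z_j$.

For odd $\rho$, the derivative $\arcsin^{(\rho)}$ is even, has nonnegative Taylor coefficients, and is at least $1$. It is also tame on our domain. Writing the differences as integrals of derivatives in (A9) therefore gives

$$
|\psi'(0)|=|l|\,\tau^{\rho+o(1)}=\tau^{1/2+o(1)}.
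$$

Also $|\psi|\lessapprox\tau^{-1/2}$ on the disc $|z_j|\le\epsilon^3/(8\tau)$. Hence $\psi$ differs from its linear part by $\lessapprox\tau^{0.1}$ on $|z_j|\le\tau^{-0.7}$. Since $\Lambda|\psi'(0)|\to\infty$, (A8) applies and bounds the average over $z_j$ by $C3^{-W_1}$.

The left side of (A7) is thus at most $C\exp(-4^{-\rho}|J|)\,\mathcal J(d)$. Finally, $4^{-\rho}|J|\ge e^{L^4/2}\gg L^9\ln\kappa$. ∎

### A.4 Removing the added noise

Let $I_\vartheta$ be the set of $q\in I$ that are good at time $n$ under the added forcing $\vartheta$.

**Lemma 5.** *If $|\vartheta-\vartheta'|\le\kappa^{-5B}$, then $\int_{I_\vartheta}GU\,dq\le\mathcal I(\vartheta')+\kappa^{-B}|I|$, where the integrand uses the forcing $\vartheta$.*

*Proof.* Hold the real number $x_n$ fixed. Multiply the orbit equations by $\mathsf b$, and regard them as $n$ equations for $x_0,\dots,x_{n-1}$. Their Jacobian matrix is
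$$\mathsf M=\kappa\operatorname{diag}(\cos x_j)+\mathsf N,\qquad|\mathsf N|\le Z^2.$$
It has ones on the superdiagonal and zeros above it. Cramer's rule therefore gives $|\det\mathsf M|=|\xi_n/\xi_0|$. At a good point, Hadamard's bound on the cofactors and (A4) give $|\mathsf M^{-1}|\le\kappa^B$.

The second derivatives of the equations are $O(\kappa)$. By contraction, each good solution with $G>0$ has a locally unique continuation to the forcing $\vartheta'$, at distance $O(\kappa^{-4B})$. The same local uniqueness makes this correspondence injective. The continuation stays in $I$, because $|\cos x_0|\ge\epsilon$.

The angles up to time $n+L$ move by at most $\kappa^{-3B}$, so $GU$ changes by $O(\kappa^{-2B})$. Both $\det\mathsf M$ and $dq/dx_0$ change by factors $1+O(\kappa^{-2B})$. Sum over the solutions and integrate, using $dq=|dq/dx_0|\,|\det\mathsf M|^{-1}dx_n$. ∎

Let $\mathcal K(\vartheta)$ be a product of Fejér kernels of degree $\lfloor\kappa^{7B}\rfloor$, of total mass one. Its mass outside $|\vartheta|\le\kappa^{-5B}$ is below $\kappa^{-B}$, and it has at most $\kappa^{600L^8}$ modes. Proposition 4 gives $\int\mathcal K\mathcal I=\hat{\mathcal I}(0)+O(\kappa^{-B}|I|)$. Averaging Lemma 5 against $\mathcal K$, in each direction, yields

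$$
\int_{I_0}GU\,dq\le\hat{\mathcal I}(0)+C\kappa^{-B}|I|,\tag{A10}
$$
$$
\mathcal I(0)\ge\hat{\mathcal I}(0)-C\kappa^{-B}|I|-\int\mathcal K(\vartheta)\,|I\setminus I_\vartheta|\,d\vartheta.\tag{A11}
$$

In $\hat{\mathcal I}(0)$, each angle that follows a free time is uniform and independent of all earlier angles.

### A.5 Orbits recover their expansion

Return to the original time. Take a grid of mesh $\kappa^{-2Z-1}$ in $q$. Let $\Omega$ be the union of the grid intervals, inside the initial interval, on which $|\cos x_j|\ge\kappa^{-1/10}$ for all $1\le j\le2Z$, with $\omega=0$.

These angles vary by at most $1/\kappa$ on a grid interval. The first time with $|\cos x_j|<2\kappa^{-1/10}$ is a record. So Lemma 3(c) gives $\mathbb P(\Omega^c)=O(Z\kappa^{-1/10})$.

**Proposition 6.** *If $\omega_j=0$ for $j\le2Z$, and $Z<n\le\kappa^{L/100}$, then the points of $\Omega$ that are not good at $n$ have measure at most $\kappa^{-L/16}$.*

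*Proof.* On $\Omega$, no record up to time $Z$ fails, by Lemma 3(a). Summing over the time of the first failure, it suffices to show the following: for each $n>Z$, the points that are good at $n$ and have a failing record at $n$ have measure at most $\kappa^{-L/13}$.

Take such a point. The interval $(n-30L^3,n-L)$ contains a run $[j_1,j_2)$ of $20L^2$ plain times. Let $\tilde V$ solve (A2) along the same angles, starting from $\tilde V_{j_1}=\mathbf a$, and put $\tilde\xi_j=\tilde V_j(0)$.

At a plain time, the normalized vector $v=V/\xi$ is mapped to
$$\mathbf a+\frac{Sv-v(1)\mathbf a}{v(1)-\kappa\cos x_j}.$$
This map preserves the set $\{v(0)=1,\ \|v\|\le2\}$ and has Lipschitz constant $O(\kappa^{-9/10})$ there. With $c=\xi_{j_2}/\tilde\xi_{j_2}$, we get $|c|\le\|V_n\|$ and $\|V_{j_2}-c\tilde V_{j_2}\|\le\kappa^{-10L^2}\|V_{j_2}\|$.

By (A2) and (A4), $\|V_j-c\tilde V_j\|\le\kappa^{-L^2}\|V_n\|$ for $n\le j\le n+L$. The failure therefore implies

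$$
|\tilde\xi_n|\ge\tfrac12,\qquad|\tilde\xi_{n+k}|\le4\kappa^{k-L/4}|\tilde\xi_n|\quad\text{for some }1\le k\le L.\tag{A12}
$$

Let $\mathcal E$ be the set of angle vectors on $(n-30L^3,n+L]$ that satisfy (A12) for some $j_1$. Put $U=\max(0,1-\kappa^B\operatorname{dist}(\cdot,\mathcal E))$. The $\tilde\xi_j$ have Lipschitz constants at most $\kappa^{31L^3}$. So (A12) holds on the support of $U$, with $\frac13$ and $5$ in place of $\frac12$ and $4$.

Now suppose the angles are independent and uniform. Then $\tilde\xi_{j+1}/\tilde\xi_j$ is $-\kappa\cos x_j$ plus a function of earlier angles. Since $\sup_w\int_0^{2\pi}|\cos x-w|^{-1/3}dx<\infty$,
$$\mathbb E\,|\tilde\xi_{n+k}/\tilde\xi_n|^{-1/3}\le(C\kappa^{-1/3})^k.$$
Markov's inequality and a sum over $k$ and $j_1$ show that $U$ has mean $\lessapprox\kappa^{-L/12}$.

For our point, some block $\mathcal B_i$ has no time with $|\cos x_j|<2\epsilon$. Let $\mathcal F$ consist of all such times in $[n+L-W_i,n+L)$, together with $[n-30L^3,n+L)$. In this frame, the point lies in a piece and $G=U=1$. Also $\hat{\mathcal I}(0)\lessapprox\kappa^{-L/12}|I|$. Sum (A10) over the disjoint pieces, whose total length is $O(1)$, and over the tamely many frames. ∎

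### A.6 Conclusion of the proof

Take $\omega=0$ and $n_0<n_r\le\mathcal T^A$, and write $n_r=n+L$. Put $\chi_j=\chi(\epsilon^{-1}\cos x_j)$, except that $\chi_j=0$ at the times $n_k$ and on $[n,n+L)$.

Expand $1=\prod_j[\chi_j+(1-\chi_j)]$ over $j\in[n_r-Z,n_r)$. Group the terms by the first index $i$ for which no factor $1-\chi_j$ is chosen in $\mathcal B_i$, and sum freely over the times before that block. At a good point, at most $2L^5$ of the $\chi_j$ differ from $1$. This gives

$$
1=\sum G\prod_{j\in\mathcal F}(1-\chi_j)\qquad\text{at good points}.
$$

The sum runs over a fixed family of frames and is at most $1$ everywhere. In each of these frames, no $n_k$ lies in $\mathcal B_i$, and $\mathcal F$ contains $n_r-1$ and all $n_k$ between $\mathcal B_i$ and $n_r$. By Proposition 6, inserting this sum into (2) costs $O(\kappa^{-L/16})$.

Fix one frame. The good points with $G>0$ lie in pieces at the time $n_r-6W_i\ge6Z$, and these pieces have length at most $7\lambda^{1-6Z}$. The set $\Omega$ has $O(\kappa^{2Z+1})$ endpoints. Pieces containing an endpoint are therefore negligible, and we keep only the pieces inside $\Omega$.

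By (A3), the factors $e^{im_kx_{n_k}}$ with $n_k$ before $\mathcal B_i$ are constant on each piece, up to $O(\mathcal T\lambda^{-W_1})$. The remaining factor is

$$
U=\prod_{j\in\mathcal F}(1-\chi_j)\prod_{n_k\ge n_r-W_i}e^{im_kx_{n_k}}.
$$

It is a linear combination of four functions of the kind allowed in A.3. For it, $\hat{\mathcal I}(0)=0$, because $n_r-1$ is free and $m_r\ne0$.

Apply (A10) and (A11) to the four functions and sum over the pieces. The added forcing vanishes up to time $2Z$, so Proposition 6 bounds $\sum_I|I\setminus I_\vartheta|$ by $\kappa^{-L/16}$ for every $\vartheta$. Each frame thus contributes $O(\kappa^{-L/16})$. There are tamely many frames, and (2) follows.

Finally, let $2\le n_r\le n_0$ and $|m_k|\le A$. By Lemma 3, $n_r$ is a record outside measure $O(n_0\kappa^{-1/10})$. Pieces at that time have length $O(1/\lambda)$. By (A3), the exponential has mean $O(\kappa^{-1/3})$ on each of them. Conditioning on $\Omega$ changes the average by $O(Z\kappa^{-1/10})$. The total is below $K^{-1/12}$. ∎
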